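# The Communication Cost of Byzantine-Resilient Gradient Coding with Local Computations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study gradient coding with $s$ malicious workers when each sample is replicated $s+u$ times, $1\le u\le s$, and the main node may compute $c$ partial gradients itself. Hofmeister, Maßny, Yaakobi and Bitar showed that $k=\lfloor s/u\rfloor$ local computations are necessary and sufficient. Their bounds on the interactive communication differ by a factor that grows with the alphabet and with $u$, and by an additive term quadratic in $s$. We determine this communication up to an absolute constant. For fractional repetition with $P$ samples per group and every $k\le c\le P/2$, it is
$$\Theta\big(k\log(P/c)+(s-u+1)\log(k+1)\big)$$
bits, whatever the alphabet and the gradient dimension. For large datasets of $p$ samples and alphabets whose size is a power of two, the overhead with $k$ local computations lies asymptotically between $(k+1)\log p$ and $2k\log p$. These bounds coincide when $s<2u$. Over fields with at least as many elements as there are workers, they extend to all regular data assignments.

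## I. Introduction

Suppose that a main node distributes the computation of a gradient among workers, up to $s$ of which are controlled by an adversary, and that it needs the exact result. Gradient coding [2] protects such a computation by giving each sample to several workers. If the responses are decoded as a codeword with errors, as in DRACO [3], each sample has to be processed $2s+1$ times.

Hofmeister, Maßny, Yaakobi and Bitar [1] lowered the replication to $s+u$, for any $1\le u\le s$. Their main node questions the workers interactively and recomputes a few disputed partial gradients. For a fractional repetition assignment with $P$ samples per group, they proved that $k=\lfloor s/u\rfloor$ local computations are optimal. They also showed that the least number $\kappa$ of bits that the workers must then send during the interaction satisfies
$$\log\binom Pk\ \le\ \kappa\ \le\ (s-u+1)\big(1+\lceil\log|\mathcal A|\rceil\big)\lceil\log P\rceil+O(s^2),\tag{1}$$
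where $\mathcal A$ is the alphabet. The upper bound is the worst case of [1, Thm. 3]. In runs that use all $k$ local computations, its factor $s-u+1$ improves to $s-k(u-1)$. Improving both sides of (1) and treating other assignments are listed in [1] as future work.

Two later works consider other assignments. Jain et al. [4] handle every regular assignment with communication logarithmic in the dataset size, but use up to $s-u+1$ local computations. Rajesh, Karamchandani and Prabhakaran [5] minimize the local computations for balanced assignments when every individual result must be recovered. They observe that $k$ is the optimum for large datasets. Their communication is linear in the dataset size. Neither work narrows (1).

In this work, we close the gap in (1) up to an absolute constant, for every budget of local computations from $k$ to $P/2$. The alphabet turns out to be irrelevant, only $k$ searches have to be paid for, and the quadratic term is replaced by $(s-u+1)\log(k+1)$, which we prove necessary. We also obtain the exact leading constant for $s<2u$ and alphabets whose size is a power of two. For general regular assignments, we achieve $k$ local computations and logarithmic communication simultaneously.

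We keep the symmetrization attack and the elimination tournament of [1], which is related to refereed delegation [6]. Locating a disagreement between two workers is a Karchmer–Wigderson game [7]. Our protocols for it are in the spirit of Brodal and Husfeldt [9] and of the short formulas for counting modulo powers of two in [10]. One of our converses is a multiparty version of Khrapchenko's argument [8]. We also borrow rewinding from interactive coding [11], the setting aside of contradicting pairs from secure computation [12], and multiplicative weights [13].

*Organization.* Section II states the problem, and Section III illustrates the ideas. Section IV collects the results, and Section V formalizes the framework. The converse is proved in Section VI, and the schemes are constructed in Section VII. Section VIII discusses the results, and Section IX concludes.

## II. Problem Setting

*Notation.* Logarithms are binary, and $[a]=\{1,\dots,a\}$. The alphabet $\mathcal A$ is a finite abelian group with at least two elements, and $G=\mathcal A^d$. For $\mathbf x\in G^P$ and $J\subseteq[P]$, we write $x_J=\sum_{i\in J}x_i$. The vector $\delta\mathbf e_i\in G^P$ has entry $\delta$ in position $i$ and zeros elsewhere.

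A dataset of $p$ samples defines partial gradients $g_1,\dots,g_p$, which may be arbitrary elements of $G$. The main node must recover $g=\sum_i g_i$ from $n$ workers, at most $s$ of which are malicious. We fix $1\le u\le s$ and put
$$k=\lfloor s/u\rfloor .$$
Note that $k\le s-u+1$. For $u>s$, no interaction is needed [3].

Unless stated otherwise, the assignment is a *fractional repetition*. The $n=m(s+u)$ workers form $m$ groups of size $s+u$, and all workers of a group hold the same $P=p/m$ samples. Every group therefore contains at least $u$ honest workers.

## III. Motivating Example

Alice and Bob each hold a list of residues modulo $1001$, and their totals differ by $1$. A referee wants a position where the lists differ. Binary search finds one, but transmits a whole residue at every step.

Instead, let both players multiply their entries by $500$ and view the results as points on a circle. The totals are now almost opposite. On one half of the list, the sums are therefore about a quarter turn apart or more, and rough approximations reveal which half this is. Multiplying by a small integer pushes these sums apart again, and the search continues. Its cost per step does not depend on the modulus.

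Now suppose that there are nine liars and five honest players, divided into two camps by their totals. The referee may check only one entry. If each camp has a spokesperson, a liar can conduct a whole search and then be disowned by the camp. This can happen repeatedly.

We let the members of a camp take turns instead. Each confirms everything that the camp has said so far and then adds at most one bit. A refusal exhibits two players who contradict each other, and little work is lost. The referee cannot expel both, since one may be honest. However, we will see that many such pairs suffice to split the camp into two large parts, and this can happen only a limited number of times.

## IV. Main Results

Let $\kappa^*(c)$ be the least worst-case communication overhead, in bits, of a scheme with at most $c$ local computations. Section V gives the formal definition. No scheme exists for $c<\min\{k,P\}$, by the symmetrization attack of [1].

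*a) Lower bounds on the communication overhead.* The first bound below extends the counting argument of [1] to larger budgets. The third shows that the overhead can be superlinear in $s$ even when $c$ is a constant fraction of $P$.

**Theorem 1 (Converse).** *Let $k\le c<P$ and $0<\varepsilon\le1-c/P$. Then*
$$\kappa^*(c)\ \ge\ \max\Big\{k\log\frac Pc,\quad s-u+1,\quad \frac{\varepsilon s}{8}\log\frac{\varepsilon s}{4u}\Big\}.\tag{2}$$
*Moreover, if $q$ is the smallest prime factor of $|\mathcal A|$, then*
$$\kappa^*(c)\ \ge\ (k+1)\log\frac Pc-c\log q.\tag{3}$$

*b) An order-optimal scheme.* Our main construction meets (2) up to a constant factor.

**Theorem 2 (Achievability).** *For $k\le c<P$,*
$$\kappa^*(c)=O\Big(k\log\frac Pc+(s-u+1)\log(k+1)\Big),$$
*with an absolute implied constant.*

**Corollary 1 (Trade-off between computation and communication).** *For all $s,u,m,d,\mathcal A$ and all $k\le c\le P/2$,*
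$$\kappa^*(c)=\Theta\Big(k\log\frac Pc+(s-u+1)\log(k+1)\Big),$$
*with absolute implied constants. In particular, for $P\ge2k$,*
$$\kappa^*(k)=\Theta\big(k\log P+(s-u+1)\log(k+1)\big).$$

*c) Large datasets and general assignments.* An assignment is *regular* if every sample is given to exactly $s+u$ workers. For such assignments, $\kappa^*$ is also minimized over linear initial responses, as specified in Section V.

**Theorem 3 (Leading constant).** *Fix $n,s,u$ and $\mathcal A$. Put $\gamma=2$ if $|\mathcal A|$ is a power of two, and $\gamma=11$ otherwise. Suppose that either*

1. *the assignment is a fractional repetition, or*
2. *the assignment is regular and $\mathcal A$ is a field with at least $n$ elements.*

*Then, as $p\to\infty$,*
$$(k+1)\log p-O(1)\ \le\ \kappa^*(k)\ \le\ \gamma k\log p+O\big(\sqrt{\log p}\big).$$
*In particular, $\kappa^*(k)=(2+o(1))\log p$ if $s<2u$ and $|\mathcal A|$ is a power of two.*

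## V. Byzantine-Resilient Gradient Coding

We use the framework of [1], with messages broken into single bits. This changes neither the overhead nor the number of local computations.

**Definition 1.** In an *$s$-BGC scheme*, each worker first sends an *initial response*, which is the sum of its partial gradients. For general regular assignments, it is instead a prescribed linear combination of them with coefficients in $\mathcal A$. The main node then performs two kinds of steps, chosen deterministically and adaptively.

- A *question* asks one worker for the value of a Boolean function of its partial gradients.
- A *local computation* gives the main node the true value of one $g_i$.

The output must equal $g$ for all partial gradients and all behaviors of at most $s$ malicious workers. The *communication overhead* $\kappa$ is the maximum number of questions.

As in [1], neither the initial responses nor the messages sent by the main node count toward $\kappa$. A *run* is the sequence of all responses and local results that the main node sees.

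**Lemma 1.** *When constructing a scheme, one may assume that every worker responds truthfully about a fixed vector of claimed partial gradients, which is the true vector if the worker is honest.*

*Proof.* For each worker, the main node tracks the set of vectors consistent with its responses. If a response would make this set empty, the main node substitutes one that does not. Honest responses are never altered. At any point, choose a vector from each set, taking the true vector for honest workers. These vectors reproduce the run so far. ∎

## VI. Fundamental Limits of $s$-BGC Schemes

Fix a scheme with at most $c<P$ local computations and overhead $\kappa$. All malicious workers are placed in the first group, and the partial gradients of the other groups are zero. Let $\delta\in G$ have prime order $q$. For a given run, let $I\subseteq[P]$ be the set of samples of the first group that are computed locally.

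### A. Symmetrization

We use the attack of [1] in the following form.

**Lemma 2.** *Consider a run in which the true vector of the first group is $\mathbf x$. If the responses of $u$ of its workers are consistent with $\mathbf x+\delta\mathbf e_i$, then $i\in I$.*

*Proof.* Suppose that $i\notin I$. Change the true vector to $\mathbf x+\delta\mathbf e_i$ and declare these $u$ workers honest. Let the other $s$ workers of the group repeat their responses. The run is unchanged, but $g$ has changed by $\delta$. This is a contradiction. ∎

### B. Limits on Communication

*Proof of (2).* Throughout this proof, the true vector is $\mathbf 0$ and every malicious worker initially responds $\delta$. A run is then determined by the answers to the questions, so there are at most $2^\kappa$ runs.

*First bound.* Form $k$ teams of $u$ malicious workers, and let team $j$ answer according to $\delta\mathbf e_{i_j}$. By Lemma 2, all $i_j$ lie in $I$. Each run thus arises from at most $c^k$ of the $P^k$ tuples $(i_1,\dots,i_k)$. Hence $2^\kappa c^k\ge P^k$.

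*Second bound.* Let $s$ workers answer according to $\delta\mathbf e_1$. If at most $s-u$ of them are questioned, then $u$ of them are consistent with every $\delta\mathbf e_i$. Lemma 2 gives $I=[P]$, which is impossible.

*Third bound.* Put $\lambda=\varepsilon s/(4u)$. We may assume that $\lambda>1$. Let malicious worker $j\in[s]$ answer according to $\delta\mathbf e_{i_j}$, where $i_1,\dots,i_s$ are independent and uniform on $[P]$.

For the resulting run, let $X_j$ be the set of all $i$ such that $\delta\mathbf e_i$ is consistent with the answers of worker $j$. The tuples that produce this run are exactly those in $X_1\times\dots\times X_s$. The entropy of the run is therefore $\mathbb E\sum_j\log(P/|X_j|)$, and it is at most $\kappa$. With $S=\{j:|X_j|\ge P/\lambda\}$, we obtain
$$\kappa\ge\big(s-\mathbb E|S|\big)\log\lambda.\tag{4}$$

To bound $|S|$, define
$$Y(i)=\sum_{j\in S:\ i\in X_j}\frac1{|X_j|},\qquad\text{so that}\quad\sum_iY(i)=|S|.$$
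By Lemma 2, an index $i\notin I$ lies in fewer than $u$ of the sets $X_j$, so $Y(i)\le u\lambda/P$. Applying the Cauchy–Schwarz inequality on $I$ gives
$$|S|\le u\lambda+\Big(c\sum_iY(i)^2\Big)^{1/2}.\tag{5}$$
Expanding the square,
$$\sum_iY(i)^2\le\frac{s\lambda}P+\sum_{j\ne j'}\frac{|X_j\cap X_{j'}|}{|X_j|\,|X_{j'}|}.$$
The term indexed by $(j,j')$ is the conditional probability that $i_j=i_{j'}$ given the run. Its expectation is $1/P$. Hence $\mathbb E\sum_iY(i)^2\le(s\lambda+s^2)/P$.

Now use Jensen's inequality in (5), together with $c/P\le1-\varepsilon$ and $\lambda\le\varepsilon s/4$:
$$\mathbb E|S|\le\frac{\varepsilon s}4+s\sqrt{(1-\varepsilon)(1+\varepsilon/4)}\le\Big(1-\frac\varepsilon8\Big)s.$$
Substituting into (4) proves the bound. ∎

The next proof also counts the bits that honest workers have to send.

*Proof of (3).* Let $\Omega_0$ and $\Omega_1$ be the sets of vectors in $\langle\delta\rangle^P$ with sums $0$ and $\delta$, respectively. Both have size $Z=q^{P-1}$. For each tuple
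$$(\mathbf x^0,\dots,\mathbf x^k)\in\Omega_0\times\Omega_1^k,$$
let $\mathbf x^0$ be the true vector, and let the $j$-th team of $u$ malicious workers answer according to $\mathbf x^j$.

The initial responses are fixed, and a local computation has at most $q$ outcomes. The number $R$ of runs is thus at most $2^\kappa q^c$. The runs partition $\Omega_0\times\Omega_1^k$ into product sets $X_0\times\dots\times X_k$.

Call a tuple a *star* if $\mathbf x^j=\mathbf x^0+\delta\mathbf e_{i_j}$ for all $j\in[k]$. There are $ZP^k$ stars. A star is determined by $(i_1,\dots,i_k)$ together with any one of its $k+1$ vectors, and all $i_j$ lie in $I$ by Lemma 2. The number of stars that produce a given run is therefore at most
$$c^k\min_j|X_j|\le c^k\Big(\prod_{j=0}^k|X_j|\Big)^{1/(k+1)}.$$
The products sum to $Z^{k+1}$ over all runs. By concavity, $ZP^k\le c^kR^{k/(k+1)}Z$. Hence $R\ge(P/c)^{k+1}$, which proves (3). ∎

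*Proof of the lower bound in Corollary 1.* Take $\varepsilon=1/2$ in (2). If $k\ge128$, then $s/(8u)\ge\sqrt{k+1}$, and the third term is at least $\frac s{32}\log(k+1)$. If $k<128$, then $\log(k+1)\le7$, and we use the second term. In both cases, $\kappa\ge\frac1{32}(s-u+1)\log(k+1)$. Combining this with the first term gives the claim with constant $1/33$. ∎

*Proof of the lower bound in Theorem 3.* For fractional repetition, apply (3) with $c=k$.

For a regular assignment, the pigeonhole principle gives at least $p/\big(\binom n{s+u}|\mathcal A|^{s+u}\big)$ samples that have the same holders and the same coefficients in the initial responses. Set all other partial gradients to zero. The initial responses then depend only on sums over these samples. Lemma 2 and the proof of (3) apply unchanged, with their $s+u$ holders as the first group. ∎

## VII. Construction and Analysis of $s$-BGC Schemes

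We work under the assumption of Lemma 1. Subsections A–C provide the components, and Subsection D assembles them to prove Theorem 2. Subsection E gives the simpler scheme behind Theorem 3.

### A. Matches between two workers

Fix distinct $\sigma,\sigma'\in G$. A *search protocol* is a deterministic two-party protocol in which Alice holds $\mathbf x\in G^P$ with sum $\sigma$, Bob holds $\mathbf y\in G^P$ with sum $\sigma'$, and the transcript determines an index $i$ with $x_i\ne y_i$. We pad all transcripts to a common length $\ell$.

**Lemma 3.** *There is a search protocol with $\ell=11\lceil\log P\rceil$. If $|\mathcal A|$ is a fixed power of two, there is one with $\ell=2\log P+O(\sqrt{\log P})$.*

*Proof.* The second statement is proved in the Appendix. For the first, let $\|\theta\|$ be the distance from $\theta\in\mathbb R/\mathbb Z$ to $0$. The parties maintain an interval $J\subseteq[P]$ and a homomorphism $\chi:G\to\mathbb R/\mathbb Z$, both determined by the transcript, such that
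$$\|\chi(x_J-y_J)\|\ge1/4.\tag{6}$$
Initially $J=[P]$. Some homomorphism maps $\sigma-\sigma'$ to an element of order $r\ge2$. A suitable multiple of it takes the value $\lfloor r/2\rfloor/r\in[1/3,1/2]$, so (6) holds.

While $|J|>1$, split $J$ into halves. For each half $J'$, Alice sends $\chi(x_{J'})$ rounded to the nearest multiple of $1/16$. This takes eight bits in total. Bob obtains an estimate $\theta$ of each $\chi(x_{J'}-y_{J'})$ with error at most $1/32$.

By (6), some half has $\|\theta\|\ge3/32$. Bob uses three bits to name such a half and a multiplier $\mu$, as follows.

| Estimate $\lVert\theta\rVert$ | True distance | $\mu$ |
|---|---|---|
| $[3/32,\,5/32)$ | $[1/16,\,3/16]$ | $4$ |
| $[5/32,\,9/32)$ | $[1/8,\,5/16]$ | $2$ |
| $[9/32,\,1/2]$ | $[1/4,\,1/2]$ | $1$ |

In each case, $\mu$ times the true distance lies in $[1/4,3/4]$. So (6) holds for $J'$ and $\mu\chi$. When $J=\{i\}$, it gives $x_i\ne y_i$. ∎

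Give a worker the role of Alice or Bob according to its sum. It *accepts* a partial transcript if every bit belonging to its role is the bit that it would have sent at that point. Acceptance can be tested with one question. We will use the following consequence of the definition.

> **(F)** Given a complete transcript, one local computation identifies a role all of whose accepting workers are malicious.

Indeed, if some role has no accepting vector, there is nothing to prove. Otherwise, let $i$ be the output index and compute $g_i$. Accepting vectors of opposite roles always differ at $i$. Hence, for one of the roles, no accepting vector has $i$-th entry $g_i$.

### B. From conflicts to a split

A *conflict pair* consists of two workers together with a question on which their answers are known to differ. Different pairs may have unrelated questions. The next lemma merges them into one.

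**Lemma 4.** *Suppose that a set $C$ of workers contains $h\ge1$ disjoint conflict pairs. Using at most $10h+|C|$ bits, the main node can partition $C$, according to the answer to a single question, into two parts of size at least $h/4$ each.*

*Proof.* Read the answers that a worker would give to the $h$ questions as the binary digits of an integer $z\in\{0,\dots,2^h-1\}$. The two members of a pair have different integers. Give each integer in this range weight $1$, and process the pairs one at a time.

Let $W$ be the current total weight. For $\nu=1,\dots,16$, mark the first integer at which the cumulative weight reaches $\nu W/16$. The marked singletons and the maximal unmarked intervals partition the range into at most $32$ *cells*. Every unmarked cell has weight less than $W/16$.

Both members of the pair report the cell containing their integer, using five bits each. If they report the same cell, it is not a singleton and so is unmarked. In that case, multiply its weights by $16$. The total weight at most doubles.

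At the end, the total weight is at most $4^h$. An integer that lies in both reported cells of $f$ pairs has weight $16^f$, so $f\le h/2$. Every integer is therefore missed by at least $h/2$ of the $2h$ reported cells.

Let $n_-(\theta)$ and $n_+(\theta)$ count the reported cells lying entirely below and entirely above $\theta$. Then $n_-(\theta)+n_+(\theta)\ge h/2$ throughout the range. Since $n_-(0)=0$, there is a largest $\theta$ in the range with $n_-(\theta)<h/4$. For this value, $n_+(\theta)>h/4$. In particular, $\theta$ is not the last integer, so $n_-(\theta+1)\ge h/4$. Asking every member of $C$ whether $z\le\theta$ gives the partition. ∎

### C. Matches between two clusters

A *cluster* is a set of at least $u$ workers with a common initial response, called its *label*. Each cluster keeps a list of disjoint conflict pairs. A worker is *free* if it is in no listed pair. A cluster $C$ is *saturated* if it has at least $|C|/4$ pairs. An unsaturated cluster has at least $\lceil|C|/2\rceil$ free workers.

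Take two unsaturated clusters with different labels and a search protocol of length $\ell$ for these labels. Append $u$ idle steps to the protocol, and put $L=\ell+u$.

The match maintains a stack, initially empty, with one entry for each step of the current transcript $\tau$. Each entry has two *owners*, one from each cluster, who accept $\tau$ up to and including that step. The main node repeats the following iteration.

1. While the top entry has an owner that is not free, pop it.
2. From each of the two clusters $C$, choose a free worker that owns none of the top $\lceil|C|/2\rceil-1$ entries. Ask both workers whether they accept $\tau$.
3. If both accept, ask the one whose turn it is for the next bit, unless the step is idle. Push the step with these two workers as owners. If the height is now $L$, the match is *complete*.
4. Otherwise, take one rejecting worker. It and the owner of the top entry from the same cluster form a new conflict pair. If that cluster is now saturated, the match is *aborted*.

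Step 2 is possible because both clusters are unsaturated. In Step 4, the stack is nonempty because every worker accepts the empty transcript. The top owner is free by Step 1, and it accepts $\tau$, so the new pair is valid.

**Lemma 5.** *A match uses at most $3(\ell+u)$ bits, plus $12\ell/|C|+21$ bits for each new pair in a cluster $C$. If it completes, each of the two clusters $C$ has at least $\min\{u,\lceil|C|/2\rceil\}$ known workers that accept the complete transcript.*

*Proof.* By Step 2, any $\lceil|C|/2\rceil$ consecutive entries on the stack have distinct owners in $C$. Applying this to the $u$ idle entries proves the second claim. It also shows that a worker of $C$ never owns more than $2L/|C|+1$ entries at once.

Each iteration uses at most three bits and either pushes an entry or creates a pair. The number of pushes is at most $L$ plus the number of pops. A popped entry was on the stack at the moment when one of its owners became paired. A new pair in $C$ thus accounts for at most
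$$1+2\Big(\frac{2L}{|C|}+1\Big)\le\frac{4\ell}{|C|}+7$$
iterations, where we used $u\le|C|$. ∎

### D. The elimination tournament

**Proposition 1.** *Suppose that $N\ge2u$ workers hold the same $P$ samples and that at least $u$ of them are honest. The sum can be recovered with at most $\lfloor N/u\rfloor-1$ local computations and*
$$O\Big(\frac Nu\log P+N\log\frac Nu\Big)$$
*bits, with an absolute implied constant.*

*Proof.* Let $\ell=11\lceil\log P\rceil$. Partition the workers by their initial responses. At the start and after each step below, eliminate every part with fewer than $u$ members, and delete every pair that has lost a member. The remaining parts are the clusters.

While at least two labels remain, perform one of the following steps.

- **Split.** If some cluster $C$ is saturated, apply Lemma 4 to it. Each of the two parts has at least $|C|/16$ members and starts with no pairs.
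- **Match.** Otherwise, run a match between two clusters with different labels. If it completes, conclude it as follows.
  - For each of the two clusters with $|C|\le2u-2$, ask all members whether they accept the transcript.
  - If one of these clusters has fewer than $u$ accepting members, eliminate that whole cluster.
  - Otherwise, both clusters have $u$ known accepting workers. Apply (F), and eliminate $u$ accepting workers of the refuted role.

*Correctness.* Honest workers give identical answers, so they remain together in one cluster unless some are eliminated. A part with fewer than $u$ members therefore contains none of them.

Consider a cluster that is eliminated after all its members are asked. It has fewer than $u$ accepting members. By Lemma 5, it has at most $|C|/2<u$ rejecting members. So it contains no honest worker either. Eliminations by (F) are also correct. Hence the last remaining label is the true sum.

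Every complete match eliminates at least $u$ of the at most $N-u$ malicious workers. This bounds the number of complete matches, and of local computations, by $\lfloor N/u\rfloor-1$.

*Number and size of splits.* The splits form a binary forest. Its leaves, taken at the time of their creation, are disjoint sets of at least $u/16$ workers. There are thus at most $16N/u$ splits. Each aborted match is followed by a split, so there are at most $17N/u$ matches.

A split shrinks the cluster of each worker involved by a factor of at least $16/15$, and only sets of size at least $u$ are split. Consequently,
$$\sum_{\text{splits}}|C|\le N\Big(1+\log_{16/15}\frac Nu\Big)=O\Big(N\log\frac Nu\Big).\tag{7}$$

*Communication.* There are four contributions.

1. Apart from the charges for pairs, a match and its conclusion cost at most $3(\ell+u)+4u$ bits. The total is $O(N\ell/u+N)$.
2. Splitting $C$ costs at most $6|C|$ bits, since $C$ has at most $|C|/2$ pairs. The total is bounded using (7).
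3. Consider the pairs that are consumed when $C$ is split. Clusters only shrink, so Lemma 5 charged each of them at most $12\ell/|C|+21$ bits. Together they cost at most $6\ell+11|C|$. Summing over splits gives $O(N\ell/u+N\log(N/u))$.
4. Every other pair either loses a member by elimination or survives to the end. Assign it to an eliminated member in the first case and to either member in the second. No worker is assigned two pairs, and each pair costs at most $12\ell/u+21$ bits. The total is $O(N\ell/u+N)$.

Adding these contributions proves the proposition. ∎

*Proof of Theorem 2.* We reduce to Proposition 1 in three steps.

*Only one group needs interaction.* In group $j$, choose a largest class of workers with equal initial responses, and let $a_j$ be the number of workers outside it. The group contains at least $a_j$ malicious workers. Number the groups so that $a_1$ is maximal.

If the chosen class of a group $j\ne1$ were wrong, there would be at least $(s+u-a_j)+a_1>s$ malicious workers. So the sums of all groups but the first are known without interaction.

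*Using the budget.* Partition the samples of the first group into blocks of size at most $\beta=\lfloor c/k\rfloor$, and treat each block sum as one partial gradient. Computing $k$ block sums takes at most $c$ local computations. The number of blocks is $P'=\lceil P/\beta\rceil\le3kP/c$. Since $k\le s-u+1$,
$$k\log P'\le k\log(P/c)+O\big((s-u+1)\log(k+1)\big).\tag{8}$$

*Applying Proposition 1.* If $k\ge2$, take $N=s+u$. Then $N\le3(s-u)$ and $N/u<k+2$, and (8) gives the theorem.

If $k=1$, then $s+u<3u$. At most two classes of equal initial responses have size at least $u$, and all other classes can be eliminated. If only one remains, we are done.

Otherwise, ignore $t=2u-s-1\ge0$ workers from each of the two classes. At least $u'=u-t=s-u+1$ honest workers remain. The total number $N'$ of remaining workers satisfies
$$2u'\le N'\le s+u-2t=3u'-1.$$
Proposition 1 with parameters $(N',u')$ computes at most one block sum and uses $O(\log P'+s-u+1)$ bits. Again, (8) gives the theorem. ∎

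This also completes the proof of Corollary 1.

### E. Large datasets and general assignments

When the number of workers is fixed, we can afford to question entire clusters at occasional checkpoints.

*Proof of the upper bound in Theorem 3.* Take search protocols of length $\ell=\gamma\log p+O(\sqrt{\log p})$ from Lemma 3, and put $b=\lceil\sqrt\ell\rceil$.

*The checkpoint tournament.* Consider workers that hold the same samples and include at least $u$ honest workers. Form clusters from their claimed sums as before, but keep no pairs. While two labels remain, run a match between two clusters with different labels. All members of both clusters will accept the current transcript throughout the match.

One representative from each cluster takes part in extending the transcript by the next $b$ bits, or up to its end. All members then report whether they accept the extension.

- If both clusters have at least $u$ accepting members, keep the extension and continue the match with these members. The rejecting members of each cluster form a new cluster, or are eliminated if there are fewer than $u$ of them.
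- Otherwise, discard the extension. In each cluster with fewer than $u$ accepting members, eliminate those members, who include the representative. If fewer than $u$ workers are left in a cluster, eliminate them too and end the match.

When the transcript is complete, (F) eliminates one of the two clusters.

As before, only malicious workers are eliminated. Each match eliminates at least $u$ workers, and each discarded extension eliminates at least one. There are thus at most $k$ matches, $k$ local computations and $s$ discarded extensions. The number of bits is at most
$$\big(k\lceil\ell/b\rceil+s\big)(b+s+u)=k\ell+O(\sqrt\ell).\tag{9}$$
For fractional repetition, apply this tournament to the one group that needs interaction.

*Regular assignments.* We use a Reed–Solomon gradient code, as in [3], [4]. Choose distinct $\alpha_1,\dots,\alpha_n\in\mathcal A$, and put $r=n-s-u$. For each set $T$ of $s+u$ workers, let $y_T$ be the sum of the partial gradients whose set of holders is $T$. Define
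$$\Phi(X)=\sum_Ty_T\prod_{j\notin T}(X-\alpha_j).$$
This polynomial has degree at most $r$, and its coefficient of $X^r$ is $g$. The initial response of worker $j$ is $\Phi(\alpha_j)$, which involves only sets $T\ni j$.

Suppose that the initial responses of the non-eliminated workers lie on a polynomial of degree at most $r$. At least $n-s\ge r+1$ of these workers are honest. The polynomial is therefore $\Phi$, and $g$ is recovered.

Otherwise, they fail to lie on such a polynomial in some coordinate $\zeta\in[d]$. Ask each remaining worker $j$ for coordinate $\zeta$ of $y_T$, for all $T\ni j$. This takes $O(1)$ bits, as $n$ and $\mathcal A$ are fixed. By Lemma 1, these values reproduce coordinate $\zeta$ of its initial response.

If the remaining members of every $T$ agreed on that coordinate of $y_T$, the responses would lie on a polynomial of degree at most $r$ in coordinate $\zeta$. Hence the remaining members of some $T$ disagree. They include at least $u$ honest workers. Run the checkpoint tournament among them, on coordinate $\zeta$ of the samples with holder set $T$, and then repeat the polynomial test.

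Each tournament eliminates at least one worker, so there are at most $s$ tournaments. The bounds of $k$ matches and $s$ discarded extensions hold for all tournaments together, because they count eliminated malicious workers. The total overhead is therefore (9) plus $O(1)$. ∎

## VIII. Discussion

The two terms of Corollary 1 respond differently to additional local computations. Doubling $c$ saves $k$ bits in the first term, which pays for locating disputed samples. The second term pays for establishing that no further group of $u$ workers supports a different result. It persists even when the main node computes half of a group's samples.

The following table compares the bounds on the coefficient of $\log p$ in $\kappa^*(k)$. It uses $|\mathcal A|=2^{16}$, the alphabet size in the numerical examples of [1].

| $(s,u)$ | $k$ | Worst-case range from [1] | Range from Theorem 3 |
|---|---|---|---|
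| $(5,5)$ | $1$ | $1$ to $17$ | exactly $2$ |
| $(9,5)$ | $1$ | $1$ to $85$ | exactly $2$ |
| $(7,3)$ | $2$ | $2$ to $85$ | $3$ to $4$ |
| $(9,1)$ | $9$ | $9$ to $153$ | $10$ to $18$ |

By (3), the converse of [1] is never asymptotically attained for fixed $s$, $u$ and $\mathcal A$.

Our schemes minimize the overhead as defined in [1]. We have not optimized the number of rounds, which can be as large as $\kappa$, the downlink traffic, or the bookkeeping at the main node. The absolute constant in Theorem 2 is large. For general assignments, the lower-order terms in Theorem 3 can be exponential in $n$, so the scheme of [4] may communicate less on small datasets.

## IX. Conclusion

We determined the communication overhead of Byzantine-resilient gradient coding with fractional repetition up to an absolute constant, for all budgets $k\le c\le P/2$. For large datasets, the optimal number of local computations and an order-optimal overhead are achievable together for every regular assignment over a sufficiently large field.

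Two questions about the overhead remain open. The first is the exact leading constant, which we found only for $k=1$ and alphabets whose size is a power of two. For these alphabets and larger $k$, it lies between $k+1$ and $2k$. The second is the behavior as $c/P\to1$, where Theorems 1 and 2 both hold but need not match.

## Appendix: The Search Protocol for Alphabets of Size $2^w$

We prove the second statement of Lemma 3, and may assume that $P\ge2$. Since the exponent of $G$ divides $2^w$, there is a homomorphism $\chi:G\to\mathbb Z_{2^w}$ with $\chi(\sigma-\sigma')\ne0$. Write $\Delta_J=\chi(x_J-y_J)$.

The parties maintain an interval $J$ with $\Delta_J\ne0$, together with the 2-adic valuation $v\in\{0,\dots,w-1\}$ of $\Delta_J$. Initially $J=[P]$. They proceed in stages until $J$ is a singleton.

In a stage, they descend $b=\lceil\sqrt{\log P}\rceil$ levels of the binary search tree, or until they reach a singleton. At each level, both send the binary digit of weight $2^v$ of $\chi$ applied to their sum over the left half. They move left if the digits differ, and right otherwise. At the end of the stage, they exchange their values of $\chi$ on the interval $J'$ reached, using $2w$ bits.

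If $\Delta_{J'}\not\equiv0\pmod{2^{v+1}}$, the stage *succeeds*. The parties continue from $J'$ and update $v$, which does not increase.

Suppose that every inspected left half $J''$ satisfies $\Delta_{J''}\equiv0\pmod{2^v}$. Then the two digits differ exactly when $\Delta_{J''}\equiv2^v\pmod{2^{v+1}}$. By induction, every interval on the path has difference $2^v$ modulo $2^{v+1}$, and the stage succeeds.

A failed stage therefore has an inspected left half whose difference has valuation less than $v$. The parties find one by exchanging their values on all inspected left halves, using at most $2wb$ bits, and continue from it. Since $v$ decreases, fewer than $w$ stages fail.

Successful stages descend at most $\lceil\log P\rceil$ levels in total, and there are at most $\lceil\log P\rceil/b+1$ of them. The length of the protocol is thus at most
$$2\lceil\log P\rceil+2w\Big(\frac{\lceil\log P\rceil}b+1\Big)+w(2b+2w+2wb)=2\log P+O\big(\sqrt{\log P}\big).$$
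The final interval $\{i\}$ has $\Delta_{\{i\}}\ne0$, so $x_i\ne y_i$. ∎

## References

[1] C. Hofmeister, L. Maßny, E. Yaakobi, and R. Bitar, "Byzantine-resilient gradient coding through local gradient computations," *IEEE Trans. Inf. Theory*, 2025. Theorem numbers refer to arXiv:2401.02380.

[2] R. Tandon, Q. Lei, A. G. Dimakis, and N. Karampatziakis, "Gradient coding: Avoiding stragglers in distributed learning," in *Proc. ICML*, 2017.

[3] L. Chen, H. Wang, Z. Charles, and D. Papailiopoulos, "DRACO: Byzantine-resilient distributed training via redundant gradients," in *Proc. ICML*, 2018.

[4] S. Jain, L. Maßny, C. Hofmeister, E. Yaakobi, and R. Bitar, "Interactive Byzantine-resilient gradient coding for general data assignments," in *Proc. IEEE ISIT*, 2024. arXiv:2401.16915.

[5] A. Rajesh, N. Karamchandani, and V. M. Prabhakaran, "Byzantine-resilient distributed computation via task replication and local computations," arXiv:2507.16014, 2025.

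[6] R. Canetti, B. Riva, and G. N. Rothblum, "Refereed delegation of computation," *Inf. Comput.*, vol. 226, pp. 16–36, 2013.

[7] M. Karchmer and A. Wigderson, "Monotone circuits for connectivity require super-logarithmic depth," *SIAM J. Discrete Math.*, vol. 3, 1990.

[8] V. M. Khrapchenko, "Method of determining lower bounds for the complexity of Π-schemes," *Math. Notes*, vol. 10, 1971.

[9] G. S. Brodal and T. Husfeldt, "A communication complexity proof that symmetric functions have logarithmic depth," BRICS Report RS-96-1, 1996.

[10] M. J. Fischer, A. R. Meyer, and M. S. Paterson, "Ω(n log n) lower bounds on length of Boolean formulas," *SIAM J. Comput.*, vol. 11, 1982.

[11] L. J. Schulman, "Communication on noisy channels: A coding theorem for computation," in *Proc. IEEE FOCS*, 1992.

[12] M. Hirt, U. Maurer, and B. Przydatek, "Efficient secure multi-party computation," in *Proc. ASIACRYPT*, 2000.

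[13] N. Littlestone and M. K. Warmuth, "The weighted majority algorithm," *Inf. Comput.*, vol. 108, 1994.
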